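\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\myQED}{\mbox{}\hfill{$\Box$}}

\begin{document}

\title{Mutual Information Spectrum of Resistive Random-Access Memory Channels: A Short Proof by Comparison of Posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Song, Cai, Li, and Immink on the mutual information spectrum of the resistive random-access memory (ReRAM) channel with random selector failures. The proof consists of two moment bounds. The first compares the posterior of the ReRAM channel with that of a memoryless channel, and uses only the number of possible sneak path patterns. The second examines two randomly chosen cells. No large deviation estimate is needed, and the fraction of cells affected by sneak paths is never analyzed. For an $N\times N$ array with at most $K$ failed selectors, the argument also bounds the mean distance between the information density rate and its limit by $7(K+2)/\sqrt N$ bits, for every input bias and noise level.
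\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} a resistive random-access memory (ReRAM), the current that reads one cell can also flow through other cells of the crossbar. These ``sneak paths'' make the readback signal of a cell depend on data stored elsewhere. Cassuto \emph{et al.} \cite{Yuval} studied constrained codes that avoid them. Ben-Hur and Cassuto \cite{Ben} and Chen \emph{et al.} \cite{CZH} designed detectors for arrays in which sneak paths arise from random selector failures (SFs). Work \cite{SongDet} detected the data and the sneak paths jointly, and work \cite{SongCode} studied the rates attainable when the interference is treated as noise.

Song, Cai, Li, and Immink \cite{Song} found the maximum achievable rate for independent and identically distributed (i.i.d.) inputs, using the information spectrum method \cite{Verdu,HanBook}. Their main theorem gives the limit of the mutual information density rate. Their proof, the only one we know of, has four steps. First, four tail estimates show that revealing the SF locations, and the data in their rows and columns, changes two likelihoods negligibly. Second, the SFs are shown to lie in distinct rows and columns with high probability. Third, the fraction of cells exposed to sneak paths, called the SP rate, is shown to converge, by the method of types within each row and by Chebyshev's inequality and a union bound across rows. Fourth, the cells are divided into four classes of random size, and a law of large numbers is applied to each. Later, Song \emph{et al.} \cite[Sec.~III-A]{SongDec} computed the mean and variance of a closely related SP rate, which offers another route to the third step.

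The main difficulty is that the sneak paths depend on the data. Conditioning on enough side information to decouple the cells therefore also changes the distribution of the input.

In this paper, we avoid that conditioning. We evaluate the posterior of a memoryless channel at the sneak path pattern that actually occurred, and compare it with the true posterior. Two steps remain.
\begin{itemize}
\item \emph{Comparison of posteriors:} One inequality shows that the information density is close to a sum with one term per cell. It covers both tails at once, and the rows and columns of the SFs need no separate treatment.
\item \emph{Two random cells:} Given the number of SFs at cells storing a 1, two randomly chosen terms of this sum are independent and have the desired mean, outside an event of probability $O(1/N)$. A second moment bound then finishes the proof, without the SP rate or any division of the cells into classes.
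\end{itemize}

The tools are classical. Comparing a mixture with its components by a change of measure is standard for mixed channels \cite[Sec.~3.3]{HanBook}, \cite{Yagi}. Posteriors of auxiliary channels are used to bound information rates in \cite{Arnold}. Treating a data-dependent object as fixed, at the price of the size of its range, is the description length argument of \cite{Dwork}. The second step follows the usual variance calculation for $U$-statistics \cite{Hoeffding}, and its closest precedent for ReRAM is \cite{SongDec}. The observations that $O(N)$ bits determine all sneak paths and that SFs rarely share a row or column are in \cite{Song}. Our contribution is the two-sided posterior comparison and the direct route to the theorem that it permits. The proof does not invoke any result of these works.

Section~\ref{sec:model} recalls the sneak path model. Section~\ref{sec:main} states the theorem and deduces the coding rates. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:conclude} closes with remarks on its scope.

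\section{Sneak Path Model}\label{sec:model}
We use the model of \cite{Song}. A binary array $x=[x_{m,n}]_{N\times N}$ is stored by giving cell $(m,n)$ the resistance $R_{x_{m,n}}$, where $R_0>R_1>0$. The \emph{SF pattern} $\varphi$ is the set of cells whose selectors have failed. An SF at $(i,j)$ is \emph{active} if $x_{i,j}=1$. An active SF opens a sneak path for cell $(m,n)$ when $x_{m,j}=x_{i,n}=1$.

\begin{definition}
The \emph{sneak path pattern} of $x$ and $\varphi$ is the binary array $v$ with entries
\begin{equation}\label{eq:v}
v_{m,n}=\bigvee_{(i,j)\in\varphi}x_{m,j}x_{i,j}x_{i,n},
\end{equation}
where $\bigvee$ is the logical OR and an empty OR equals 0.
\end{definition}

A sneak path lowers $R_0$ to $R_0'=(1/R_0+1/R_s)^{-1}$, where $R_s>0$ is a parasitic resistance, and leaves $R_1$ unchanged. Thus, the noiseless readback of cell $(m,n)$ is $R_{x_{m,n}}(v_{m,n})$, where
\[
R_0(0)=R_0,\qquad R_0(1)=R_0',\qquad R_1(0)=R_1(1)=R_1 .
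\]

\section{ReRAM Channel and Main Results}\label{sec:main}
Logarithms are to base 2. We write $X,Y,Z,V$ for random $N\times N$ arrays and use lower case for their values. The letter $P$ denotes their joint, marginal, or conditional density, as indicated by its arguments. Fix $0<q<1$, $\sigma>0$, and a probability distribution $(p_0,\dots,p_K)$ with $p_K>0$. Throughout, $N^2\geq K$.

\begin{definition}\label{def:channel}
Let $X$, $\Phi$, and $Z$ be independent. The entries of $X$ are i.i.d.\ Bernoulli $(q)$, and those of $Z$ are i.i.d.\ $\mathcal N(0,\sigma^2)$. The SF pattern $\Phi$ has size $k$ with probability $p_k$, and is uniformly distributed given its size. The \emph{ReRAM channel} has input $X$ and output
\[
Y_{m,n}=R_{X_{m,n}}(V_{m,n})+Z_{m,n},
\]
where $V$ is the sneak path pattern of $X$ and $\Phi$.
\end{definition}

\begin{definition}\label{def:I}
The \emph{mutual information density rate} is
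\begin{equation}\label{eq:I}
\mathcal I_q^N=\frac1{N^2}\log\frac{P(Y|X)}{P(Y)}
=\frac1{N^2}\log\frac{P(X|Y)}{P(X)} .
\end{equation}
These densities are averaged over $\Phi$, which the decoder does not know. As in \cite{Song}, the \emph{maximum achievable rate} with i.i.d.\ inputs is $\mathcal R=\sup_q\underline{\mathcal I}_q$, where
\begin{equation}\label{eq:inf}
\underline{\mathcal I}_q=\sup\Big\{r\ \Big|\ \lim_{N\to\infty}\Pr(\mathcal I_q^N<r)=0\Big\}.
\end{equation}
\end{definition}

\begin{example}[A Single Cell]\label{eg:cell}
Let $X^*$ be Bernoulli $(q)$, and let $Z^*\sim\mathcal N(0,\sigma^2)$ be independent of it. Write
\[
C_q(t)=I\big(X^*;(-1)^{X^*}t+Z^*/\sigma\big)\in[0,1]
\]
for the mutual information of the binary-input Gaussian channel. A cell whose sneak path state is fixed at $s\in\{0,1\}$ has output $Y_s^*=R_{X^*}(s)+Z^*$. Shifting and scaling this output gives
\[
I(X^*;Y_0^*)=C_q(\gamma),\qquad I(X^*;Y_1^*)=C_q(\gamma'),
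\]
where $\gamma=(R_0-R_1)/(2\sigma)$ and $\gamma'=(R_0'-R_1)/(2\sigma)$. We denote the prior of $X^*$ by $\lambda(a)$, the joint density of $(X^*,Y^*_s)$ by $g_s(a,b)$, and the posterior by $g_s(a|b)$.
\end{example}

Let $L$ be the number of active SFs. Given $|\Phi|=k$, it is binomial with parameters $k$ and $q$, so its distribution does not depend on $N$. Put
\begin{equation}\label{eq:c}
c_q(\ell)=C_q(\gamma')+(1-q^2)^\ell\big(C_q(\gamma)-C_q(\gamma')\big)\in[0,1].
\end{equation}

Convergence in probability requires arrays of all sizes to share a probability space. We draw $L$ once and then, for each $N$, draw $(X,\Phi,Z)$ from its conditional distribution given $L$. This preserves Definition~\ref{def:channel} for each $N$. It is the convention implicit in \cite{Song}, where the number of active SFs is held fixed as $N$ grows.

The following is \cite[Theorem~1]{Song}, with the addition of the bound \eqref{eq:bound}. That bound concerns a single $N$ and does not depend on the convention.

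\begin{theorem}[Mutual Information Spectrum]\label{thm:main}
The ReRAM channel satisfies
\begin{equation}\label{eq:bound}
\E\big|\mathcal I_q^N-c_q(L)\big|\leq\frac{7(K+2)}{\sqrt N}.
\end{equation}
Hence $\mathcal I_q^N$ converges in probability to $\mathcal I_q^\infty=c_q(L)$, whose distribution is
\begin{equation}\label{eq:spectrum}
P_{\mathcal I_q^\infty}(r)=\sum_{k=0}^Kp_k\sum_{\ell=0}^k\binom k\ell q^\ell(1-q)^{k-\ell}\,\delta\big[r-c_q(\ell)\big],
\end{equation}
where $\delta$ is the Dirac delta.
\end{theorem}

The proof is in Section~\ref{sec:proof}. We first recover the two rate formulas of \cite{Song}, by the same deductions as there.

\begin{theorem}[Single-Array Coding Rate]
In the usual case $R_0'\geq R_1$, we have $\mathcal R=\sup_q c_q(K)$.
\end{theorem}

\emph{Proof:} Here $0\leq\gamma'<\gamma$, so $C_q(\gamma')\leq C_q(\gamma)$ by data processing. The least value of $c_q(L)$ is then $c_q(K)$, and it has probability at least $p_Kq^K>0$. Theorem~\ref{thm:main} gives $\underline{\mathcal I}_q=c_q(K)$. \myQED

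\begin{theorem}[Across-Array Coding Rate]
Suppose that a codeword occupies $T$ independent arrays, and take the limit in \eqref{eq:inf} as $N,T\to\infty$, at any relative speed. Then
\begin{equation}\label{eq:across}
\mathcal R=\sup_q\Big[C_q(\gamma')+\big(C_q(\gamma)-C_q(\gamma')\big)\sum_{k=0}^Kp_k(1-q^3)^k\Big].
\end{equation}
\end{theorem}

\emph{Proof:} The density rate $\mathcal I_q^{N,T}$ is the average of $T$ independent copies of $\mathcal I_q^N$. Since $c_q(L)$ has variance at most 1, \eqref{eq:bound} gives
\[
\E\big|\mathcal I_q^{N,T}-\E[c_q(L)]\big|\leq\frac{7(K+2)}{\sqrt N}+\frac1{\sqrt T}.
\]
Thus $\underline{\mathcal I}_q=\E[c_q(L)]$. By the binomial theorem, $\E[(1-q^2)^L]=\sum_kp_k(1-q^3)^k$, which yields \eqref{eq:across}. \myQED

\section{Mutual Information Spectrum Analysis\\ (Proof of Theorem~\ref{thm:main})}\label{sec:proof}
For a fixed binary array $v$, let
\[
Q_v(x,y)=\prod_{m,n}g_{v_{m,n}}(x_{m,n},y_{m,n}),
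\]
with output density $Q_v(y)$ and posterior $Q_v(x|y)$. This describes the memoryless channel in which the pattern $v$ is imposed whatever the data. In general, it is not the distribution of $(X,Y)$ given $V=v$. Replacing the true posterior in \eqref{eq:I} by $Q_V(X|Y)$ gives
\begin{equation}\label{eq:tilde}
\widetilde{\mathcal I}_q^N=\frac1{N^2}\log\frac{Q_V(X|Y)}{P(X)}
=\frac1{N^2}\sum_{m,n}U_{m,n}(V_{m,n}),
\end{equation}
where
\[
U_{m,n}(s)=\log\frac{g_s\big(X_{m,n}\,\big|\,R_{X_{m,n}}(s)+Z_{m,n}\big)}{\lambda(X_{m,n})},\qquad s=0,1.
\]
The variable $U_{m,n}(s)$ depends only on $(X_{m,n},Z_{m,n})$. By Example~\ref{eg:cell}, its mean is $C_q(\gamma)$ for $s=0$ and $C_q(\gamma')$ for $s=1$.

\begin{lemma}[Comparison of Posteriors]\label{lem:compare}
\[
\E\big|\mathcal I_q^N-\widetilde{\mathcal I}_q^N\big|\leq\frac{2KN+1}{N^2}.
\]
\end{lemma}

\emph{Proof:} By \eqref{eq:v}, $V$ is the OR of $K$ arrays of the form $[a_mb_n]$ with $a,b\in\{0,1\}^N$, some of which may be zero. Its set $\mathcal V$ of possible values therefore has size at most $2^{2KN}$.

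The joint density $P(x,y,v)=\Pr(V=v|X=x)\,Q_v(x,y)$ is at most $Q_v(x,y)$. It is also at most its marginal $P(x,y)$, since $V$ is discrete. Let $\rho=P(X|Y)/Q_V(X|Y)$, a ratio of positive numbers. Using the first bound for $\rho$ and the second for $1/\rho$, we get
\begin{align*}
\E\Big[\rho+\frac1\rho\Big]
&\leq\sum_{v\in\mathcal V}\int\sum_x\left(Q_v(x,y)\frac{P(x|y)}{Q_v(x|y)}+P(x,y)\frac{Q_v(x|y)}{P(x|y)}\right)dy\\
&=\sum_{v\in\mathcal V}\int\sum_x\Big(Q_v(y)P(x|y)+P(y)Q_v(x|y)\Big)\,dy
=2|\mathcal V|.
\end{align*}
Now $N^2|\mathcal I_q^N-\widetilde{\mathcal I}_q^N|=|\log\rho|\leq\log(\rho+1/\rho)$. By Jensen's inequality, its mean is at most $\log(2|\mathcal V|)\leq2KN+1$. \myQED

\begin{lemma}[Two Random Cells]\label{lem:cells}
\[
\E\Big[\big(\widetilde{\mathcal I}_q^N-c_q(L)\big)^2\Big]\leq\frac{22(K+1)(K+2)}{N}.
\]
\end{lemma}

\emph{Proof:} Put $D_{m,n}=U_{m,n}(V_{m,n})-c_q(L)$. Choose cells $A$ and $B$ uniformly, independently of each other and of $(X,\Phi,Z)$. By \eqref{eq:tilde}, the quantity to be bounded is $\E[D_AD_B]$.

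List $A$, $B$, and the cells of $\Phi$, the latter in random order. Call $(A,B,\Phi)$ \emph{scattered} if no two entries of this list share a row or a column. Given $|\Phi|$, any two entries share a row with probability at most $1/N$, and likewise a column. Hence
\begin{equation}\label{eq:scattered}
\Pr(\text{not scattered})\leq\binom{K+2}{2}\frac2N=\frac{(K+1)(K+2)}{N}.
\end{equation}

Condition on a scattered $(A,B,\Phi)$ and on the bits stored in the cells of $\Phi$. This fixes $L$. For $A=(m,n)$, the variable $D_A$ is now a function of
\[
Z_{m,n},\quad X_{m,n},\quad\text{and the $L$ pairs }(X_{m,j},X_{i,n})\text{ with $(i,j)$ an active SF}.
\]
Because $(A,B,\Phi)$ is scattered, these variables and the corresponding ones for $B$ are all distinct, and none has been conditioned on. So $D_A$ and $D_B$ are independent. Also, $V_A$ is independent of $(X_A,Z_A)$ and equals 0 with probability $(1-q^2)^L$. By \eqref{eq:c}, $D_A$ has mean zero. The scattered case therefore contributes nothing to $\E[D_AD_B]$.

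For the remaining case, we use the standard bound on the second moment of an information density. Since $t\log^2t\leq(2\log e/e)^2<5/4$ on $(0,1]$, every distribution $\pi$ on $\{0,1\}$ satisfies $\sum_a\pi(a)\log^2\pi(a)\leq5/2$. Each $U_{m,n}(s)$ is a difference of two logarithms of the same sign, so
\[
\E\big[U_{m,n}(s)^2\big]\leq\E\big[\log^2g_s(X^*|Y_s^*)\big]+\E\big[\log^2\lambda(X^*)\big]\leq5 .
\]
Moreover, $D_{m,n}^2\leq2U_{m,n}(0)^2+2U_{m,n}(1)^2+2$. The right side is independent of $(A,B,\Phi)$ and has mean at most 22. The Cauchy--Schwarz inequality gives $\E[D_AD_B\,|\,A,B,\Phi]\leq22$, and \eqref{eq:scattered} completes the proof. \myQED

\emph{Proof of Theorem~\ref{thm:main}:} By Lemmas~\ref{lem:compare} and~\ref{lem:cells},
\[
\E\big|\mathcal I_q^N-c_q(L)\big|\leq\frac{2KN+1}{N^2}+\frac{5(K+2)}{\sqrt N}\leq\frac{7(K+2)}{\sqrt N}.
\]
Markov's inequality gives convergence in probability. Since $L$ is binomial with parameters $k$ and $q$ given $|\Phi|=k$, the distribution of $c_q(L)$ is \eqref{eq:spectrum}. \myQED

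\section{Concluding Remarks}\label{sec:conclude}
We derived the mutual information spectrum of \cite{Song} from two facts: there are at most $2^{2KN}$ sneak path patterns, and two typical cells depend on disjoint sets of bits once the active SFs are known.

The constant in \eqref{eq:bound} does not depend on $q$, $\sigma$, the resistances, or the probabilities $p_k$. Thus $\mathcal I_q^N-c_q(L)$ still tends to zero in mean when these parameters vary with $N$ and $K=o(\sqrt N)$. The proof also makes no use of the shape of the Gaussian density. It applies to i.i.d.\ additive noise with any positive density, with $C_q(\gamma)$ and $C_q(\gamma')$ replaced by the two single-cell mutual informations.

As in \cite{Song}, the inputs are i.i.d. We do not address the question, raised there, of whether other inputs achieve a higher rate.

\end{document}
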